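\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\End}{\mathrm{End}}

\title[Curve operators and the AMU conjecture]{Curve operators and the Andersen--Masbaum--Ueno conjecture for the derived subgroup of the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry proved that a non-trivial element of the derived subgroup of the Johnson kernel has infinite order in the $\mathrm{SO}(3)$ quantum representation at every large prime level. We give a short proof that does not use integral TQFT. The Gilmer--Masbaum lattice is replaced by an algebra of rescaled curve operators, which can be studied directly from the Kauffman relation.
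\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,n}$ for the connected compact oriented surface with genus $g$ and $n$ boundary circles, and $\Mod(\Sigma_{g,n})$ for its mapping class group relative to the boundary. Given an odd level $r\geq 5$ and a coloring $c$ of the boundary circles by elements of $\{0,2,\ldots,r-3\}$, the $\mathrm{SO}(3)$ Witten--Reshetikhin--Turaev TQFT \cite{BHMV} provides a finite-dimensional space $V_r(\Sigma_{g,n},c)$ and a projective representation
$$\rho_{r,c}:\Mod(\Sigma_{g,n})\longrightarrow \mathrm{PGL}(V_r(\Sigma_{g,n},c)).$$
Their sum over all $c$ is denoted by $\rho_r$. These representations are expected to detect pseudo-Anosov behavior.

\begin{conj}[Andersen--Masbaum--Ueno \cite{AMU}]
The mapping classes $f$ such that $\rho_r(f)$ has infinite order for all large odd $r$ are exactly those with a pseudo-Anosov piece in their Nielsen--Thurston decomposition.
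\end{conj}

This AMU conjecture is known for the four-holed sphere \cite{AMU} and the one-holed torus \cite{San}. In higher genus, asymptotic methods have produced examples among point-pushing maps \cite{MS} and monodromies of fibered links \cite{DK}. Let $J_2(\Sigma_{g,n})$ be the Johnson kernel, the subgroup generated by the separating Dehn twists. By an arithmetic method, Detcherry obtained the following result, which we reprove.

\begin{thm}[{\cite[Theorem 1.1]{Det}}]\label{thm:main}
For any $g,n\geq 0$ and any $f\neq 1$ in $[J_2(\Sigma_{g,n}),J_2(\Sigma_{g,n})]$, the order of $\rho_p(f)$ is infinite for all sufficiently large primes $p$.
\end{thm}

The proof in \cite{Det} applies a Minkowski-type lemma to a substantial result of Gilmer and Masbaum: $\rho_p$ preserves a lattice over a cyclotomic ring, on which $J_2$ acts trivially modulo $h=\zeta_p-1$ when the surface is closed \cite[Remark 14.3]{GM}. That lattice comes from the integrality of quantum invariants of $3$-manifolds \cite{Gil}, and the congruence rests on the explicit integral bases whose construction is the main work of \cite{GM}.

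We keep Detcherry's outline, including his reduction to closed surfaces, but dispense with this theory. We let the mapping class group act by conjugation on the $\Z[\zeta_p]$-algebra $B$ generated by the operators $([\gamma]+2)/h$, where $[\gamma]$ is the operator of a simple closed curve. The Kauffman relation has two consequences:
\begin{itemize}
\item the rescaled link operators span a Lie algebra, which makes $B$ a finitely generated module (Proposition \ref{prop:finite});
\item modulo $h$ and scalars, the rescaled knot operators obey the parallelogram identity, which makes $J_2$ act trivially on $B/hB$ (Proposition \ref{prop:trivial}).
\end{itemize}
No integrality theorem, integral basis or formula for the matrix of a Dehn twist is needed. Besides the basic properties of the TQFT over $\C$, the only result of quantum topology that we quote is asymptotic faithfulness \cite{And,FWW}. As in \cite{Det}, its sole role is to ensure that $\rho_p(f)\neq 1$.

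Several ingredients have appeared elsewhere. The rescaling $([\gamma]+2)/h$ is due to Gilmer, Masbaum and van Wamelen \cite{GMW}. March\'e \cite{Mar} proves integrality of the $\mathrm{SU}(2)$ representations through the action on an order of unscaled link operators. The augmentation $L\mapsto(-2)^{|L|}$ of the skein algebra, its Lie bracket, and its relation to the augmentation ideal of the fundamental group were studied over $\mathbb{Q}$ by Tsuji \cite{Tsu1,Tsu2}. March\'e and Wolff \cite{MW} described the complex solutions of the parallelogram identity on a group. Lemma \ref{lem:par} is a version of these results of Tsuji and March\'e--Wolff that is valid in odd characteristic.

Section \ref{sec:algebra} contains two algebraic lemmas, and Section \ref{sec:proof} proves the theorem.

\section{A criterion for torsion-freeness, and the parallelogram identity}
\label{sec:algebra}

Fix a prime $p\geq 5$ and a primitive $p$-th root of unity $\zeta\in\C$. Put $\cO=\Z[\zeta]$ and $h=\zeta-1$. Then $\cO/h\cO=\mathbb{F}_p$, and $h^{p-1}$ is a unit times $p$. Both lemmas use the following identity for units $x,y$ of a ring:
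\begin{equation}\label{eq:comm}
xyx^{-1}y^{-1}-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1}.
\end{equation}
The first lemma is of Minkowski type; compare \cite[Proposition 2.1]{Det}.

\begin{lem}\label{lem:torsion}
Let $B$ be a finitely generated $\cO$-submodule spanning a complex vector space $W$. If a group $G\subset \mathrm{GL}(W)$ preserves $B$ and acts trivially on $B/hB$, then $[G,G]$ is torsion-free.
\end{lem}

\begin{proof}
Let $F\in[G,G]$ have finite order, and let $\lambda$ be an eigenvalue of $F$, of order $m$. By \eqref{eq:comm}, $F$ acts trivially on $B/h^2B$. So $(F-1)/h^2$ preserves the finitely generated abelian group $B$, and its eigenvalue $(\lambda-1)/h^2$ is an algebraic integer. Hence $h^{2(m-1)}$ divides $\prod_{j=1}^{m-1}(1-\lambda^j)=m$, and $p^{2(m-1)}$ divides $m^{p-1}$. If $e$ is the exponent of $p$ in $m$, this gives
$$2(m-1)\leq e(p-1)\leq p^e-1\leq m-1.$$
Thus $m=1$. As $F$ is diagonalizable, $F=1$.
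\end{proof}

For a group $\pi$, write $\Gamma^3\pi=[\pi,[\pi,\pi]]$.

\begin{lem}\label{lem:par}
Let $Q$ be an abelian group without $2$-torsion, and let $q:\pi\to Q$ be a conjugation-invariant function such that
$$q(xy)+q(xy^{-1})=2q(x)+2q(y)\qquad\text{for all }x,y\in\pi.$$
Then $q(xz)=q(x)$ for all $x\in\pi$ and $z\in\Gamma^3\pi$.
\end{lem}

\begin{proof}
Extend $q$ additively to $\Z[\pi]$, and let $I$ be the augmentation ideal. Since $q(ab)=q(ba)$, the set $N=\{a\in\Z[\pi] : q(Ia)=0\}$ is a two-sided ideal. The hypothesis reads $q\big(x(y+y^{-1}-2)\big)=2q(y)$. The right side does not depend on $x$, so $y+y^{-1}-2\in N$. Therefore the anti-automorphism $a\mapsto\bar a$ induced by inversion satisfies $\bar a\equiv -a \pmod N$ for $a\in I$. It follows that
$$-ab\equiv\overline{ab}=\bar b\,\bar a\equiv ba \pmod N\qquad\text{for } a,b\in I.$$
For $a,b,c\in I$, moving $c$ past $ab$ in one step gives $abc\equiv -cab$, and doing it in two steps gives $abc\equiv cab$. As $Q$ has no $2$-torsion, $I^3\subset N$.

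If $z\in\Gamma^3\pi$, then $z-1\in I^3\subset N$ by \eqref{eq:comm}. Hence $2q(z)=q\big((1-z^{-1})(z-1)\big)=0$. So $q$ vanishes on $\Gamma^3\pi$, and
\[q(xz)-q(x)=q\big((x-1)(z-1)\big)+q(z)-q(1)=0.\qedhere\]
\end{proof}

\section{Rescaled curve operators and the AMU conjecture}
\label{sec:proof}

Let $S$ be a closed connected oriented surface. Let $V=V_p(S)$ be its TQFT space over $\C$, with Kauffman parameter the primitive $2p$-th root of unity $A=-\zeta$, and put $d=\dim V$. A framed link $L\subset S\times[0,1]$ defines an operator $[L]\in\End(V)$. Link diagrams on $S$ carry the blackboard framing, and a \emph{multicurve} is a diagram without crossings. We use four standard properties of the TQFT of \cite{BHMV}, none of which depends on $p$ being prime.

\begin{enumerate}[(T1)]
\item We have $[\emptyset]=1$ and $[LL']=[L][L']$, where $LL'$ is obtained by stacking. For $f\in\Mod(S)$ we have $\rho_p(f)[L]\rho_p(f)^{-1}=[f(L)]$. A change of framing multiplies $[L]$ by a power of $-A^3=\zeta^3$. If $L_0,L_\infty$ are the two smoothings of a crossing of $L$, then
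$$[L]+\zeta[L_0]+\zeta^{-1}[L_\infty]=0.$$
\item For a simple closed curve $\gamma$, each eigenvalue of $[\gamma]$ has the form $-\zeta^k-\zeta^{-k}$. (A meridian of an edge colored $i$ acts by $-A^{2i+2}-A^{-2i-2}$.)
\item The operators $[L]$ span $\End(V)$. (This space is $V_p(S\sqcup -S)$, which is spanned by the links in any connected $3$-manifold bounded by $S\sqcup -S$.)
\item If $\Sigma\subset S$ is a subsurface, there is a splitting $V=\bigoplus_c V_p(\Sigma,c)\otimes W_c$. For $f\in\Mod(\Sigma)$, with extension $\hat f$ by the identity, $\rho_p(\hat f)$ is represented by an operator $\bigoplus_c M_c\otimes\mathrm{id}$, where $M_c$ represents $\rho_{p,c}(f)$.
\end{enumerate}

We also use asymptotic faithfulness. For the form below, see Theorem 1.1 of \cite{FWW} and the paragraph before it on the $\mathrm{SO}(3)$ theory.

\begin{thm}[\cite{And,FWW}]\label{thm:faithful}
If $f\in\Mod(S)$ is not central, then $\rho_p(f)\neq 1$ in $\mathrm{PGL}(V_p(S))$ for all sufficiently large primes $p$.
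\end{thm}

For a link $L$ with $|L|$ components, define $v_L\in\End(V)$ by
$$[L]=(-2)^{|L|}+h\,v_L.$$
Let $\g$ be the $\cO$-span of $1$ and all the $v_L$, and let $B$ be the $\cO$-algebra generated by $\g$. By (T1) and (T3), both span $\End(V)$ and are preserved by the conjugation action of $\Mod(S)$.

Let $L^*$ be obtained from $L$ by switching a crossing with smoothings $L_0,L_\infty$. Then (T1) becomes
\begin{gather}
v_{LL'}=(-2)^{|L'|}v_L+(-2)^{|L|}v_{L'}+h\,v_Lv_{L'},\label{eq:product}\\
v_L-v_{L^*}=(1+\zeta^{-1})\big([L_\infty]-[L_0]\big),\label{eq:switch}\\
v_L+\zeta v_{L_0}+\zeta^{-1}v_{L_\infty}\in\cO.\label{eq:skein}
\end{gather}
Only \eqref{eq:skein} needs comment. The links $L,L_0,L_\infty$ pair the four ends at the crossing in the three possible ways. The one that matches the pairing outside the crossing has $k+1$ components, say, and the other two have $k$. Since $(-2)^{k+1}+2(-2)^k=0$, the scalar $(-2)^{|L|}+\zeta(-2)^{|L_0|}+\zeta^{-1}(-2)^{|L_\infty|}$ is divisible by $h$, which gives \eqref{eq:skein}.

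Finally, for a simple closed curve $\gamma$, (T2) shows that
\begin{equation}\label{eq:eigen}
\text{each eigenvalue of $v_\gamma$ has the form }(1-\zeta^k)(1-\zeta^{-k})/h\in h\cO.
\end{equation}

\begin{prop}\label{prop:finite}
The $\cO$-algebra $B$ is generated by the operators $v_\gamma$ of simple closed curves, and it is finitely generated as an $\cO$-module.
\end{prop}

\begin{proof}
By \eqref{eq:skein}, $\g$ is spanned by $1$ and the $v_\mu$ with $\mu$ a multicurve. By \eqref{eq:product}, $v_\mu$ is a polynomial over $\cO$ in the commuting operators $v_\gamma$ of the components of $\mu$. This proves the first claim and, with \eqref{eq:eigen}, shows that the eigenvalues of $v_\mu$ lie in $\cO$. In particular $\mathrm{tr}(\g)\subset\cO$.

Choose a basis $(e_i)$ of $\End(V)$ inside $\g$. By \eqref{eq:product}, $hxy\in\g$ whenever $x,y\in\g$, so $x\mapsto(\mathrm{tr}(hxe_i))_i$ embeds $\g$ in $\cO^{d^2}$. As $\cO$ is Noetherian, $\g$ is spanned by finitely many elements $x_1,\ldots,x_s$ chosen among $1$ and the $v_\mu$.

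Next, $\g$ is closed under $(x,y)\mapsto xy-yx$. Indeed, one passes from $LL'$ to $L'L$ by switching crossings between distinct components. The two smoothings of such a crossing have equally many components, so the right side of \eqref{eq:switch} lies in $h\g$. By \eqref{eq:product},
$$h(v_Lv_{L'}-v_{L'}v_L)=v_{LL'}-v_{L'L}\in h\g.$$

We conclude as in the easy half of the Poincar\'e--Birkhoff--Witt theorem. Modulo the $\cO$-span of shorter words, the letters of a word in the $x_i$ can be permuted freely. A word of length greater than $s(d-1)$ contains some $x_i$ at least $d$ times, and $x_i^d$ is an $\cO$-combination of lower powers by Cayley--Hamilton. So $B$ is spanned by the words of length at most $s(d-1)$.
\end{proof}

\begin{prop}\label{prop:trivial}
The group $J_2(S)$ acts trivially on $B/hB$.
\end{prop}

\begin{proof}
Consider the $\mathbb{F}_p$-vector space $Q=B/(\cO+hB)$, in which every $[L]$ vanishes. For a knot $K$, the class of $v_K$ in $Q$ is unchanged by switching a crossing, by \eqref{eq:switch}. It is also unchanged by a change of framing, which adds an element of $\cO[K]$ to $v_K$. So it depends only on the free homotopy class of $K$, and defines a conjugation-invariant function $q:\pi\to Q$ on $\pi=\pi_1(S)$.

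Represent $x,y\in\pi$ by knot diagrams $K,K'$ that cross each other at the base point. The two smoothings of $KK'$ at that point are knots representing $xy$ and $xy^{-1}$. By \eqref{eq:product}, the class of $v_{KK'}$ is $-2q(x)-2q(y)$, so \eqref{eq:skein} becomes
$$q(xy)+q(xy^{-1})=2q(x)+2q(y).$$

Let $t$ be the Dehn twist along a separating curve $\delta$. With a base point next to $\delta$, it fixes the fundamental group of one side and conjugates that of the other side by $\delta^{\pm1}\in[\pi,\pi]$. Hence it acts trivially on $\pi/\Gamma^3\pi$, and preserves $q$ by Lemma \ref{lem:par}. For each simple closed curve $\gamma$, there is thus a scalar $a\in\mathbb{F}_p$ with
$$v_{t(\gamma)}=v_\gamma+a\qquad\text{in the $\mathbb{F}_p$-algebra }B/hB.$$
By \eqref{eq:eigen} and Cayley--Hamilton, $v_\gamma^d$ and $v_{t(\gamma)}^d$ vanish in this algebra. Raising the equation to the power $p^d$ therefore gives $a=0$. So $t$ fixes the generators $v_\gamma$ of $B/hB$.
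\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $S=\Sigma_{g,n}$ is closed. Conjugation embeds $\mathrm{PGL}(V)$ in $\mathrm{GL}(\End(V))$. By Propositions \ref{prop:finite} and \ref{prop:trivial}, Lemma \ref{lem:torsion} applies to $G=\rho_p(J_2(S))$. Hence, for every prime $p\geq5$, the element $\rho_p(f)$ is trivial or has infinite order. The only non-trivial central mapping classes of closed surfaces are the hyperelliptic involutions in genus $1$ and $2$ \cite[Section 3.4]{FM}. They act by $-1$ on homology, whereas $f$ acts trivially. So $f$ is not central, and Theorem \ref{thm:faithful} excludes $\rho_p(f)=1$ for large $p$.

Now let $\Sigma=\Sigma_{g,n}$ have boundary. It is not an annulus, since $\Mod(\Sigma)$ has a non-trivial derived subgroup. As in \cite{Det}, form a closed surface $S$ by capping every boundary circle with a one-holed torus. Extension by the identity embeds $\Mod(\Sigma)$ in $\Mod(S)$ \cite[Theorem 3.18]{FM}, and takes separating twists to separating twists. By the closed case, $\rho_p(\hat f)$ has infinite order for all large primes $p$.

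Write $f$ as a product of commutators, and apply (T4) to their entries. This represents $\rho_p(\hat f)$ by $\bigoplus_c M_c\otimes\mathrm{id}$, where $M_c$ represents $\rho_{p,c}(f)$ and has determinant $1$. For large $p$, some $M_c$ has infinite order. A scalar matrix of determinant $1$ has finite order, so no positive power of this $M_c$ is scalar. Therefore $\rho_{p,c}(f)$ has infinite order, and so does $\rho_p(f)$.
\end{proof}

\begin{thebibliography}{BHMV95}

\bibitem[And06]{And} J. E. Andersen, \emph{Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups}, Ann. of Math. \textbf{163} (2006), 347--368.

\bibitem[AMU06]{AMU} J. E. Andersen, G. Masbaum and K. Ueno, \emph{Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 477--488.

\bibitem[BHMV95]{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

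\bibitem[Det26]{Det} R. Detcherry, \emph{The Andersen-Masbaum-Ueno conjecture for the derived subgroup of the Johnson kernel}, arXiv:2603.29397.

\bibitem[DK19]{DK} R. Detcherry and E. Kalfagianni, \emph{Quantum representations and monodromies of fibered links}, Adv. Math. \textbf{351} (2019), 676--701.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FWW02]{FWW} M. H. Freedman, K. Walker and Z. Wang, \emph{Quantum $SU(2)$ faithfully detects mapping class groups modulo center}, Geom. Topol. \textbf{6} (2002), 523--539.

\bibitem[Gil04]{Gil} P. M. Gilmer, \emph{Integrality for TQFTs}, Duke Math. J. \textbf{125} (2004), 389--413.

\bibitem[GM07]{GM} P. M. Gilmer and G. Masbaum, \emph{Integral lattices in TQFT}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 815--844.

\bibitem[GMW04]{GMW} P. M. Gilmer, G. Masbaum and P. van Wamelen, \emph{Integral bases for TQFT modules and unimodular representations of mapping class groups}, Comment. Math. Helv. \textbf{79} (2004), 260--284.

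\bibitem[Mar18]{Mar} J. March\'e, \emph{Introduction to quantum representations of mapping class groups}, arXiv:1812.03888.

\bibitem[MS21]{MS} J. March\'e and R. Santharoubane, \emph{Asymptotics of quantum representations of surface groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\bibitem[MW18]{MW} J. March\'e and M. Wolff, \emph{The parallelogram identity on groups and deformations of the trivial character in $\mathrm{SL}_2(\C)$}, arXiv:1805.06293.

\bibitem[San12]{San} R. Santharoubane, \emph{Limits of the quantum $SO(3)$ representations for the one-holed torus}, J. Knot Theory Ramifications \textbf{21} (2012).

\bibitem[Tsu15]{Tsu1} S. Tsuji, \emph{Dehn twists on Kauffman bracket skein algebras}, arXiv:1510.05139.

\bibitem[Tsu16]{Tsu2} S. Tsuji, \emph{The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal}, arXiv:1606.01096.

\end{thebibliography}

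\end{document}
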